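\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}
\newcommand{\pf}[1]{\smallskip\noindent{\it Proof of} \ref{#1}.}
\newcommand{\epf}[1]{\hfill\fbox{\ref{#1}}\medskip}
\newcommand{\pp}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\euls}{\mathrm{Eul}^{\rm s}}
\newcommand{\eulc}{\mathrm{Eul}^{\rm c}}
\newcommand{\Wbar}{\overline W}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rot}{rot}

\title{Short Proofs for the Torsion\\ of Legendrian Knots and Branched Spines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\sc Abstract}. Benedetti and Petronio extended Turaev's torsion to vector fields with simple tangency to the boundary of a 3-manifold. They proved that it separates framed-isotopic Legendrian knots, and that a branched spine gives an explicit Euler chain for the field it carries. We give simpler proofs of both theorems in their full form. The knots are obtained by adding curls, with no use of the classification of overtwisted contact structures. The Euler chain is identified by a single inequality, which replaces the cell-by-cell desingularization of a vector field.}

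\medskip
\noindent{\small{\sc Mathematics Subject Classification (2020)}: 57Q10 (primary), 57K33, 57R25 (secondary).}

\section*{Introduction}

Reidemeister torsion is computed from lifts of cells to a covering space, and it depends on the lifts chosen. Turaev~\cite{Tu} discovered that a non-singular vector field removes this ambiguity up to sign. The refined invariant is now a standard tool in dimension three; for instance, it computes the Euler characteristic of sutured Floer homology~\cite{FJR}.

The theory has two sides. A \emph{smooth} Euler structure is a class of non-singular fields, while a \emph{combinatorial} one is a class of 1-chains joining the centres of the cells. Torsion is defined on the combinatorial side, and it is carried to the smooth side by a bijection $\Psi:\eulc\to\euls$, the \emph{reconstruction map}. Benedetti and Petronio~\cite{BP} extended this scheme to fields which are tangent to the boundary along circles. Such fields occur on the exteriors of Legendrian knots and on thickened branched spines, and their paper has a main result for each situation. Our purpose is to prove both more simply. We state them informally here.

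\begin{teo}\label{intro:knots}
Let $K$ be a knot transverse to a non-singular field $v$. Its framed isotopy class contains knots $K_n$, $n\in\Z$, transverse to $v$, whose Euler structures differ from that of $K$ by $n$ meridians. In a homology sphere torsion separates all the $K_n$. If $K$ is Legendrian in an overtwisted contact structure transverse to $v$, the $K_n$ can be chosen Legendrian too.
\end{teo}

\begin{teo}\label{intro:spines}
If an Euler structure $\xi$ with concave tangency is carried by a branched standard spine $P$, then $\Psi^{-1}(\xi)$ is represented by an explicit chain read off from $P$. The torsion of $\xi$ can therefore be computed from $P$.
\end{teo}

The precise form of the first result is Theorem~\ref{family} with Corollary~\ref{separate}, which give Theorem~0.1, Proposition~2.13 and Remarks~2.14--2.15 of~\cite{BP}. The precise form of the second is Theorem~\ref{spider}, which gives Theorems~0.2, 4.9 and~4.10 of~\cite{BP}, with the same map $\Psi$ and the same chain.

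The original proof of Theorem~\ref{intro:knots} changes the field and then makes the knot follow a homotopy back to $v$. It needs a correction of the Hopf invariant, an isotopy lemma left to the reader and, in the contact case, Lutz twists and Eliashberg's classification~\cite{El}. We keep the field fixed and write the knots down. The underlying moves are known. Curls appear in~\cite{Tr,BP,CC}, and their relation to rotation numbers and Euler structures is studied in~\cite{BP,BP2}. Our Legendrian curl is a form of connected sum with the boundary of an overtwisted disc, for which see~\cite{Dy,MNPS}. We arrange that infinitely many such curls are available at once, so that one Euler number computation settles both cases.

The original proof of Theorem~\ref{intro:spines} locates, cell by cell, the points where the given field is opposite to the Whitney field of a cellularization. It then removes the zeros of the latter along each type of component of the chain. The extension in~\cite{Bo} follows the same scheme. We keep the idea of looking at the points where the two fields are opposite, but we never locate them. We use a Whitney field which leaves each face at a rate equal to the \emph{cube root} of the distance. No smooth field tangent to a subcomplex can be opposite to it just outside that subcomplex. Hence the Euler chain cannot pass from one ideal simplex to another, and this determines its class. We compare fields through the zeros of a homotopy, a device taken from Hutchings and Lee~\cite{HL,Hu} and Burghelea and Haller~\cite{BH}.

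Section~\ref{defs} gives the definitions and the foundational statements. Section~\ref{knots} treats knots and Section~\ref{spines} treats spines; neither depends on the other. Section~\ref{proofs} proves the foundational statements, so that we take only definitions and constructions from~\cite{BP}.

\section{Definitions and foundational statements}\label{defs}

Throughout, $M$ is a compact connected oriented smooth 3-manifold. Fields are continuous, and they may have zeros unless they are called non-singular.

\paragraph{Patterns and Euler structures.}
A \emph{boundary pattern} $\pp=(W,B,V,C)$ cuts $\partial M$ along disjoint circles $V\cup C$ into a white open surface $W$ and a black one $B$, with $\partial W=\partial B=V\cup C$. The circles are oriented as $\partial B$. A field is \emph{compatible} with $\pp$ if it points inwards on $W$ and outwards on $B$, crosses $V$ from $W$ to $B$ (convex tangency), and crosses $C$ from $B$ to $W$ (concave tangency). Compatible fields form a convex set. The non-singular ones, up to homotopy among them and changes in interior balls, form $\euls(M,\pp)$.

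Our triangulations are smooth and have $\partial M$ and $V\cup C$ as full subcomplexes. Our cellularizations have $V\cup C$ as a subcomplex and can be subdivided into such triangulations. An open cell $\sigma$ has a centre $p_\sigma$ and an index $\ind\sigma=(-1)^{\dim\sigma}$. An \emph{Euler chain} is an integral 1-chain $z$ with
\begin{equation}\label{euler}
\partial z=\sum_{\sigma\not\subset W\cup V}\ind\sigma\cdot p_\sigma .
\end{equation}
Euler chains modulo boundaries form $\eulc(M,\pp)$, which is affine over $H_1(M)$ when non-empty. To pass to a subdivision one adds to $z$ chains contained in single old cells, so as to restore~\eqref{euler}.

\paragraph{The comparison chain.}
For a field $u$ with finitely many zeros put $I(u)=\sum_p\ind_p(u)\cdot p$. Let $(u_t)$ be a homotopy between two such fields, with no zeros on $\partial M$. Its \emph{zero locus} is the compact set of points of $M$ where some $u_t$ vanishes. A small generic perturbation of the homotopy vanishes along an oriented 1-manifold in $M\times[0,1]$. Project this to $M$ and join its ends to the nearby zeros of $u_0$ and $u_1$. The result is the \emph{comparison chain}. It has boundary $I(u_1)-I(u_0)$ and lies as close as we wish to the zero locus. Modulo boundaries, it is additive under concatenation, and it is unchanged by deformations of the homotopy which create no zeros on $\partial M$; see~\cite{Hu,BH}.

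For compatible fields we write $c(u_0,u_1)$ for the comparison chain of the linear homotopy. For non-singular fields it is the cycle dual to the first obstruction to a homotopy. By obstruction theory, the rule $[v]-[v']=[c(v,v')]$ makes $\euls(M,\pp)$ affine over $H_1(M)$.

Suppose given finitely many disjoint contractible sets, called \emph{pieces}, each a locally closed union of open simplices of some triangulation. A 1-chain is \emph{local} if it is a sum of chains each lying in one piece.

\begin{lem}\label{local}
Local chains with the same boundary are homologous. If the zero locus of a homotopy is a union of compact sets, one in each piece, then its comparison chain is homologous to a local chain.
\end{lem}

\pf{local} A local cycle is a sum of cycles in contractible sets. For the second assertion, the compact sets have disjoint neighbourhoods, each of which can be pushed into the corresponding piece without moving the compact set. \epf{local}

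\paragraph{The reconstruction map.}
Triangulate $M$, take barycentres as centres, and let $x_e$ be the barycentric coordinate of $x$ at the vertex $e$. Our Whitney field is
\begin{equation}\label{whitney}
w(x)=\sum_e x_e^{1/3}\,(e-x).
\end{equation}
It is continuous, tangent to every simplex, and zero exactly at the barycentres. Attach a collar to get $M^+=M\cup(\partial M\times[0,1])\cong M$, with collar coordinate $s$, and extend fields to $M^+$ by translation. Given a compatible field $v$, put
$$w^+=w\ \text{ on }M,\qquad w^+=w+sv\ \text{ on the collar.}$$

\begin{lem}\label{indices}
The field $w^+$ is compatible with $\pp$ and vanishes only at the barycentres. Moreover $I(w^+)$ is the right-hand side of~\eqref{euler}.
\end{lem}

\begin{prop}\label{reconstruction}
The map $[v]\mapsto[c(v,w^+)]$ is an $H_1(M)$-equivariant bijection $\euls(M,\pp)\to\eulc(M,\pp)$ which commutes with subdivision. Its inverse is the reconstruction map $\Psi$ of~\cite{BP}.
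\end{prop}

\paragraph{Convexification and torsion.}
Let $\pp'=(W,B,V\cup C,\emptyset)$. Structures for $\pp$ become structures for $\pp'$ as follows. On the smooth side $\Theta[v_0]=[v_1]$, where $(v_t)$ is a non-singular homotopy which stays compatible away from $C$, and along $C$ makes half a turn in $\partial M$ through the positive tangent of $C$. On the combinatorial side $\Theta[z]=[z-h_C]$, where $h_C$ is the sum of the second halves of the oriented edges of $C$.

\begin{prop}\label{commutes}
$\Theta\circ\Psi=\Psi\circ\Theta$.
\end{prop}

Let $\Lambda$ be a ring over which free modules have a well-defined rank. Take $\varphi:\pi_1(M)\to\Lambda^*$, and suppose that the twisted homology $H^\varphi_*(M,\Wbar)$ is free with basis $\mathfrak h$. Lifting the cells outside $\Wbar$ to the universal cover determines a torsion in $K_1(\Lambda)/(\pm1)$, as in~\cite{Mi}. It also determines a class in $\eulc(M,\pp')$, by projecting a chain bounded by $\sum\ind\sigma\cdot\tilde p_\sigma$. Translating the lift of $\sigma$ by $g$ adds $\ind\sigma\cdot[g]$ to the class and multiplies the torsion by $\varphi(g)^{\ind\sigma}$ (this fixes our choice between torsion and its inverse). So all lifts which yield $\Theta(\xi)$ give the same torsion $\tau^\varphi(\xi,\mathfrak h)$, and
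\begin{equation}\label{equivariance}
\tau^\varphi(\xi+a,\mathfrak h)=\tau^\varphi(\xi,\mathfrak h)\cdot\varphi(a),\qquad a\in H_1(M).
\end{equation}
We use two classical facts. The torsion of a finite CW pair with an Euler chain is unchanged by subdivision (\cite{Tu}; see also~\cite[\S3]{FJR}). Any two smooth triangulations have isotopic subdivisions, here taken relative to the pattern~\cite{Wh}. With Proposition~\ref{reconstruction} they show that the torsion of a smooth Euler structure is invariant under diffeomorphisms.

\section{Pseudo-Legendrian knots and their torsion}\label{knots}

Fix a smooth non-singular field $v$ compatible with $\pp$. Knots are oriented and lie in the interior of $M$. A knot $K$ is \emph{pseudo-Legendrian} if it is nowhere tangent to $v$, so that $v$ frames it.

\paragraph{The Euler structure of the exterior.}
Flowing a thin annulus which contains $K$ and is transverse to $v$, we get a tube $K\times D^2$ on which $v$ is a constant field tangent to $D^2$. On the exterior $E(K)$ of the tube, $v$ has concave tangency along two longitudes and defines an Euler structure $\xi(v,K)$.

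If $K'$ is framed-isotopic to $K$, uniqueness of tubular neighbourhoods gives a diffeomorphism $f$, isotopic to the identity relative to $\partial M$, with $f(K')=K$ and $f_*v=v$ near $K$. We call $f$ a \emph{matching}. Since $f_*v$ and $v$ are homotopic on $M$, the class $f_*\xi(v,K')-\xi(v,K)$ lies in the kernel of $H_1(E(K))\to H_1(M)$. This kernel is generated by the meridian $\mu$.

Two pairs $(v_0,K_0)$ and $(v_1,K_1)$ are \emph{weakly equivalent} if a path of pseudo-Legendrian pairs joins them. An isotopy through knots tangent to a plane field transverse to $v$ is a special case. By isotopy extension, a weak equivalence gives a diffeomorphism, isotopic to the identity, which carries $\xi(v_0,K_0)$ to $\xi(v_1,K_1)$.

\begin{teo}\label{family}
Let $K$ be pseudo-Legendrian. For every $n\in\Z$ there are a pseudo-Legendrian knot $K_n$ and a matching $f_n$ from $K_n$ to $K$ with
$$(f_n)_*\xi(v,K_n)=\xi(v,K)+n\mu .$$
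If $v$ is transverse to an overtwisted contact structure $\eta$ and $K$ is Legendrian, then $K_n$ can be chosen Legendrian.
\end{teo}

As in~\cite{BP}, the framed knot $K$ is \emph{good} if the diffeomorphisms of $M$ which are isotopic to the identity, and equal to it near $K\cup\partial M$, fix the Euler structures of $E(K)$.

\begin{cor}\label{separate}
Identify the exteriors by $f_n$. Then every torsion of $K_n$ is $\varphi(\mu)^n$ times that of $K$. If $K$ is good and $n\mu\neq0$, then $(v,K_n)$ is not weakly equivalent to $(v,K)$. If $M$ is an integral homology sphere and $K$ is arbitrary, a single torsion invariant of weak equivalence takes distinct values on all the $K_n$.
\end{cor}

\paragraph{Rotation numbers.}
Let $Q$ be a ball, and trivialize the oriented plane bundle $TQ/\langle v\rangle$. For a pseudo-Legendrian knot $K$, let $\rot_QK$ be the total angle, divided by $2\pi$, through which its tangent turns in this bundle along $K\cap Q$.

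\begin{lem}\label{rotation}
Suppose that $K\cap Q$ is an unknotted arc and that a matching $f$ from $K'$ to $K$ is supported in $Q$. Then
$$f_*\xi(v,K')-\xi(v,K)=\pm\tfrac12(\rot_QK'-\rot_QK)\,\mu ,$$
where the sign depends only on orientation conventions.
\end{lem}

\pf{rotation} The fields $v$ and $v'=f_*v$ agree near $K$ and outside $Q$, so $c(v',v)$ lies in $Q\setminus K$. Its class is $k\mu$, where $k$ is its intersection number with a disc $\Sigma\subset Q$ bounded by $K\cap Q$ and an arc of $\partial Q$. In a trivialization of $TQ$, the directions of $v$ and $v'$ on two copies of $\Sigma$ therefore glue to a map $S^2\to S^2$ of degree $\pm k$. The pull-back of $TS^2$ has Euler number $\pm2k$.

This pull-back consists of $TQ/\langle v\rangle$ and $TQ/\langle v'\rangle$ glued along $\partial\Sigma$. Use the given trivialization on the first bundle and its image under $f$ on the second. The two agree on $\partial Q$. Along $K\cap Q$ the tangent of $K$ makes $\rot_QK$ turns in the first and $\rot_QK'$ turns in the second. So the Euler number is $\pm(\rot_QK'-\rot_QK)$. \epf{rotation}

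\paragraph{Adding curls.} We can now construct the knots.

\pf{family} Take a flow box $Q$ in which $v=\partial_z$ and $K$ is a horizontal segment. Add $2|n|$ curls to the projection of this segment, all turning the same way, with $|n|$ crossings of each sign. The new knot is framed-isotopic to $K$ within $Q$, and $\rot_Q$ changes by $2n$ or $-2n$, as we please. Lemma~\ref{rotation} gives the first assertion.

Now let $\eta$ be overtwisted. By definition $M$ contains a cylinder $\{r\le\pi+\varepsilon,\ |z|\le\varepsilon\}$ on which $\eta=\ker(\cos r\,dz+r\sin r\,d\theta)$. Near $r=\pi$ we may use $y=-r\tan r$ in place of $r$, and then $\eta=\ker(dz-y\,d\theta)$. So a small function $g(\theta)$ with small derivative defines a Legendrian arc $z=g(\theta)$, $y=g'(\theta)$. On a short interval choose a strictly decreasing $g$ such that $g'$ has infinitely many isolated zeros of infinite order. The arc crosses a horizontal slab $Q_+$ of the cylinder. It stays in $r\ge\pi$ and touches $r=\pi$ at the zeros of $g'$. A vertical translate of it crosses a disjoint slab $Q_-$. Orient the two arcs oppositely.

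Isotope $K$ smoothly so that it meets $Q_+\cup Q_-$ in exactly these arcs. Any knot can be $C^0$-approximated by an isotopic Legendrian knot, keeping given Legendrian arcs fixed~\cite[\S3.3]{Ge}. We thus get a Legendrian knot $L$, isotopic to $K$, which meets the slabs in the same two arcs.

Let $q$ be an isolated touching point, and let $D$ be the horizontal disc of radius $\pi$ through $q$. Then $L\cap D=\{q\}$, and $L$ is tangent to the Legendrian circle $\partial D$ to infinite order. Follow $L$ to $q$, go once around $\partial D$, and continue along $L$. This is a smooth Legendrian immersion whose only double point is $q$. Add to its height function a small bump which is constant near the first passage through $q$. This removes the double point, and either strand can be made the upper one.

Seen from above, we have added an ordinary curl around $D$. Since $\partial_z$ is transverse to $\eta$ near $r=\pi$, the framing changes by the sign of the crossing. The rotation number changes by that of $\partial D$. The field $r\partial_r$ is a section of $\eta$ over $D$ with one simple zero, and it is nowhere tangent to $\partial D$. So this change is $\pm1$, and it is opposite in the two slabs. Curls at different touching points lie at different heights and do not interfere.

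Add curls until $L$ is framed-isotopic to $K$. Under a matching, $\xi(v,L)$ is then $\xi(v,K)+m\mu$ for some $m$. Add $2|n-m|$ further curls in the appropriate slab, half with each crossing sign, and apply Lemma~\ref{rotation}. \epf{family}

\pf{separate} The first assertion is~\eqref{equivariance}. A weak equivalence from $K$ to $K_n$, followed by $f_n$, shifts $\xi(v,K)$ by $n\mu$. The composite can be taken to be the identity near $K$, so $n\mu=0$ if $K$ is good.

In a homology sphere take $\Lambda=\Q(t)$ and $\varphi(\mu)=t$. Then $H^\varphi_*(E(K))=0$, as for every knot in a homology sphere, so $H_{i+1}^\varphi(E(K),\Wbar)\cong H_i^\varphi(\Wbar)$. The homology of the annulus $\Wbar$ vanishes unless the framing is zero. In that case take as a basis a lift of its core, oriented like $K$, and a point on this lift. Another lift multiplies these two elements, of adjacent degrees, by the same power of $t$, and does not alter the torsion. We obtain $\tau(v,K)\in\Q(t)^*/(\pm1)$ with no choices, so it is an invariant of weak equivalence. By~\eqref{equivariance}, $\tau(v,K_n)=t^n\tau(v,K)$. \epf{separate}

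\begin{rem}{\em
In a homology sphere, forgetting orientations identifies the $K_n$ at most in pairs. Lemma~\ref{rotation} also applies to the two stabilizations of any Legendrian knot, whose torsions thus differ by $t^{\pm1}$. This gives framed-isotopic Legendrian knots separated by torsion in the standard tight $S^3$ as well.}
\end{rem}

\section{Branched spines and their Euler chains}\label{spines}

\paragraph{The dual decomposition.}
A branched standard spine $P$ determines a manifold $M$, a smooth non-singular field $v$ with a pattern $(W,B,\emptyset,C)$, and a dual decomposition of $M$ into truncated tetrahedra; see~\cite{LNM} and~\cite[\S4]{BP}. The \emph{interior cells} of this decomposition are edges, hexagons and 3-cells. The \emph{ends} of an interior cell are the open cells created by truncating its vertices. Together the ends triangulate $\partial M$. We need only the following features of the construction.
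\begin{enumerate}
\item The interior edges are orbits of $v$, and the hexagons are smooth surfaces made of orbits. All are transverse to $\partial M$.
\item Each interior cell has exactly one end contained in $B$.
\item Each boundary triangle is cut into three \emph{kites} by \emph{short edges} joining its centre to the midpoints of its sides. The halves of the sides are the \emph{long edges}. Kites and long edges have the colour of the vertex of the triangle to which they are attached, and $C$ consists of the short edges between kites of different colours.
\end{enumerate}
We cellularize $M$ by the interior cells and the kites with their faces. As \emph{pieces} we take the interior cells, each together with its ends. The pieces partition $M$, and each is a convex subset of a simplex.

\begin{teo}\label{key}
Every local Euler chain represents $\Psi^{-1}[v]$.
\end{teo}

\pf{key} Subdivide to a triangulation; this preserves locality. On the collar the linear homotopy from $v$ to $w^+$ has no zeros for $s>0$, so its zero locus is
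$$Z=\{x\in M:\ w(x)=-\kappa v(x)\text{ for some }\kappa\ge0\}.$$
Here $\kappa$ is bounded, because $v$ is non-singular. By Lemma~\ref{local} and Proposition~\ref{reconstruction} it suffices to show that $Z$ meets each piece in a compact set. Let $X$ be the union of the closed interior edges, or the union of the closed hexagons. The pieces are the components of the successive differences of these two sets and $M$. So it suffices to show that $Z\setminus X$ stays away from $X$.

Prolong $M$, $v$ and $X$ slightly beyond $\partial M$, keeping $X$ made of orbits. By transversality, on $M$ the Riemannian distance from the prolonged $X$ is comparable to the piecewise linear distance
$$d(x)=\min_{\sigma\subset X}\ \sum_{e\notin\overline\sigma}x_e .$$
Let $x\in Z$, with $d=d(x)$ small and positive. Put $\varepsilon=d^{1/2}$ and $y=x+\varepsilon w(x)$, computed in the simplex containing $x$. For $\varepsilon\le1/4$, formula~\eqref{whitney} gives $y_e\ge\varepsilon x_e^{1/3}$ for every vertex $e$. So $y$ lies in that simplex and
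$$d(y)\ge\varepsilon d^{1/3}=d^{5/6}.$$
The segment from $x$ to $y$ and the orbit of $-\kappa v$ through $x$ have the same initial velocity. At time $\varepsilon$ they are therefore $O(\varepsilon^2)=O(d)$ apart. The orbit is then still within $O(d)$ of $X$, since the flow is Lipschitz and preserves $X$. Hence $d^{5/6}\le d(y)\le Ad$, with $A$ independent of $x$. This gives $d\ge A^{-6}$. \epf{key}

\paragraph{The explicit chain.}
It remains to recognize the chain of~\cite{BP}. For an interior cell $\sigma$, let $\beta_\sigma$ be an embedded arc in $\sigma$ from $p_\sigma$ to the centre of its black end (an orbit is used in~\cite{BP}). The \emph{star} of a black vertex of the boundary triangulation is the sum of the segments from it to the centres of the adjacent kites, minus the segments from it to the centres of the adjacent long edges. The \emph{bi-arrow} of a wholly black side is the sum of the two segments running to its midpoint from the centres of the adjacent short edges. Set
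\begin{gather*}
s(P)=-\sum_\sigma\ind\sigma\cdot\beta_\sigma,\qquad
s'(P)=s(P)+\sum\text{stars}+\sum\text{bi-arrows},\\
s''(P)=s'(P)+h_C .
\end{gather*}

\begin{lem}\label{chain}
$s''(P)$ is an Euler chain, and it is homologous to a local one.
\end{lem}

\pf{chain} The boundary of $s(P)$ is the sum of $\ind\sigma\cdot p_\sigma$ over the interior cells and the black ends. The stars supply the black kites and long edges. The bi-arrows supply the black short edges, and they change the coefficient of each black midpoint from $-1$ to $+1$. Finally $h_C$ supplies the cells of $C$. This is~\eqref{euler}.

The chain $s(P)$ is local. So is the segment $y_\ell$ from the centre of a black long edge $\ell$ to the midpoint of the side containing $\ell$. Distribute the segments of $s''(P)-s(P)-\sum y_\ell$ among the boundary triangles, oriented as $\partial M$. A triangle $\Delta$ receives the segments running in its interior and those on the second half of each of its oriented sides. Each segment is assigned exactly once.

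Consider a side of $\Delta$ from $q$ to $p$, with midpoint $m$. If $p$ is white, no segment assigned to $\Delta$ has an endpoint on $[m,p]$. If $p$ is black, the star segments and $-y_\ell$ combine into a path from $m$ through $p$ to the centre of a kite. Its endpoint $m$ is cancelled by the bi-arrow if $q$ is black. If $q$ is white it is cancelled by $h_C$, because $C$ has $B$ on its left and so leaves $\Delta$ at $m$. Thus the chain assigned to $\Delta$ has its boundary in the open triangle. It can therefore be pushed into the open triangle, where it is local. \epf{chain}

\paragraph{Filling in the sphere.}
Suppose now that exactly one component $S$ of $\partial M$ is a sphere cut by $C$ into two discs. Fill it with a ball $Q$ carrying a constant field, to get $(\widehat M,\widehat v)$. The Euler structure \emph{carried by $P$} is $[\widehat v]$. Collapsing $S$ to a vertex gives a cellularization of $M/S\cong\widehat M$. We denote by $\widehat s\,'(P)$ and $\widehat s\,''(P)$ the images of our chains.

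\begin{teo}\label{spider}
$\Psi[\widehat s\,''(P)]=[\widehat v]$. The torsion of $[\widehat v]$ is computed by lifting each component of $\widehat s\,'(P)$ arbitrarily to the universal cover, and using the lifted cells whose centres lie on it.
\end{teo}

\pf{spider} View $Q$ as the cone over $S$. The cells of $M$ and the cones over the cells of $S$ subdivide the cellularization of $\widehat M$. Each cell of $S$ and its cone have opposite indices and lie in the same old cell. So the subdivided $\widehat s\,''(P)$ differs from $s''(P)$ only by a chain in $Q$.

Subdivide further to a triangulation, and regard the collar of $S$ in $M^+$ as a part of $Q$. The homotopies which define $\Psi^{-1}[v]$ and $\Psi^{-1}[\widehat v]$ coincide outside $Q$. Their comparison chains thus differ by a chain in a slightly larger ball. The first is homologous to $s''(P)$, by Theorem~\ref{key} and Lemma~\ref{chain}. Modulo boundaries, the second therefore differs from the subdivided $\widehat s\,''(P)$ by a cycle in a ball. This proves the formula.

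It follows that $\Theta[\widehat v]$ is represented by $\widehat s\,'(P)$. The components of this chain are trees, so they lift, and the last assertion is the definition of torsion. \epf{spider}

\section{Proofs of the foundational statements}\label{proofs}

We begin with two properties of the field~\eqref{whitney}.

First, $w$ can replace the field of Halperin and Toledo~\cite{HT} used by Turaev, which has index $\ind\sigma$ at $p_\sigma$. At a point $x=\sum\lambda_jp_{\sigma_j}$, with $\sigma_0<\sigma_1<\cdots$ a flag and all $\lambda_j>0$, that field is $w_0=\sum_j\lambda_jb_j(p_{\sigma_j}-x)$, where $b_j=\sum_{i<j}\lambda_i$. Let $a_j$ be the mean of the $x_e$ over the vertices of $\sigma_j$, which decreases with $j$. Taking the vertices orthonormal,
\begin{align*}
\langle x,w_0\rangle&=\sum_{i<j}\lambda_i\lambda_j(b_j-b_i)(a_j-a_i),\\
\langle x,w\rangle&=\sum_{\{e,f\}}x_ex_f\,(x_e^{-2/3}-x_f^{-2/3})(x_e-x_f),
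\end{align*}
where the second sum is over pairs with $x_ex_f>0$. Both expressions are negative except at the barycentres. So interpolating between $w_0$ and $w$ creates no zeros.

Second, $w$ \emph{repels from faces}. Let $F$ be a face of a closed simplex, and let $h$ be a smooth function on the simplex, comparable near $F$ to $d=\sum_{e\notin F}x_e$. Then $h=\sum_{e\notin F}h_ex_e$ with the $h_e$ smooth and positive near $F$. Hence, for small $d>0$,
\begin{equation}\label{repel}
dh(w)=\sum_{e\notin F}h_ex_e^{1/3}+O(d)>0 .
\end{equation}
In particular $w$ points away from $\partial M$ near $\partial M$. Within $\partial M$, it points away from $V\cup C$ near these circles.

\pf{indices} Since $w$ is tangent to $\partial M$ and to $V\cup C$, the field $w+sv$ is compatible with $\pp$, and so non-zero, for every $s>0$.

Slide $V$ slightly into $B$ and $C$ slightly into $W$, and let $v$ follow the pattern. By~\eqref{repel}, $w$ crosses the displaced circles in the prescribed directions, so no zeros appear. The black barycentres are now those of the boundary cells not in $W\cup V$, and the other boundary barycentres are white. Still creating no zeros, deform the collar field linearly to
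\begin{equation}\label{model}
w+sa\,\partial_s ,
\end{equation}
where $a$ is a function on $\partial M$, positive on the new black region and negative on the new white one. Near a white barycentre the resulting field never has a positive $\partial_s$-component, so the index is $0$. Near a black barycentre $p_\sigma$ it can be deformed linearly, with no new zeros, to the field~\eqref{whitney} of the double of $M$. So the index is $\ind\sigma$, as it is at interior barycentres. \epf{indices}

\pf{reconstruction} Changing the field $v$ used in $w^+$ creates no zeros. Additivity of comparison chains then shows that the map is well defined and equivariant. If Euler chains exist, the indices of $w^+$ add up to zero, its zeros can be cancelled in a ball, and $\euls(M,\pp)$ is non-empty. So the map is bijective.

Let $w_1$ be the field~\eqref{whitney} of a subdivision. For an old vertex $e$, inequality~\eqref{repel} shows that both $w$ and $w_1$ increase $x_e$ wherever it is small and positive. The zero locus of the linear homotopy from $w^+$ to $w_1^+$ lies in $M$, and on it each $x_e$ is thus either zero or bounded away from zero. So this locus meets each old open simplex in a compact set. By Lemma~\ref{local}, adding $c(w^+,w_1^+)$ is the subdivision map.

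Finally we recall how $\Psi[z]$ is constructed in~\cite[\S6]{BP}. The Whitney field is extended over the cells $\sigma\times[0,\infty)$ of an infinite collar, where we may take it to be $w+s(1-s)\partial_s$. The collar is cut off at a variable height, chosen so that the resulting field $u$ induces the displaced pattern of the previous proof. Vertical segments are added to $z$ to get a chain $z'$ bounded by $I(u)$, and the zeros of $u$ are removed along $z'$. That is, $\Psi[z]=[v]$ where $c(v,u)$ is homologous to $z'$.

Rescale this collar to height $1$. Then $u$ and~\eqref{model} differ only in their vertical components. Apart from the interior barycentres, the linear homotopy between them can vanish only on the disjoint segments $p_\sigma\times[0,1]$. By Lemma~\ref{local}, the comparison chain from~\eqref{model} to $u$ is homologous to $z'-z$. Hence $c(v,w^+)$ is homologous to $z$. \epf{reconstruction}

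\pf{commutes} Let $(v_t)$ be as in the definition of $\Theta$, scaled so that $|v_t|>|w|$, and let $u_t$ be the field $w^+$ built from $v_t$. On $\partial M^+$ the segment from $v_t$ to $u_t=w+v_t$ avoids zero. Since $(v_t)$ is non-singular, $c(v_1,u_1)-c(v_0,u_0)$ is homologous to the comparison chain of $(u_t)$.

For $s>0$, the field $w+sv_t$ can vanish only at points of $C$ where $w$ is opposite to the orientation of $C$. These are the second halves of the edges. Apply Lemma~\ref{local}, taking as pieces the rectangles of the collar over the closed half-edges, and the remaining barycentres. The comparison chain has the same boundary as the local chain $-h_C$, so the two are homologous. \epf{commutes}

\end{document}
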